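\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{On uniformity in the dynamical Mordell--Lang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

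Let $\Phi$ be an endomorphism of a complex quasi-projective variety $X$, and let $V\subset X$ be a closed subvariety. The \textit{return set} of a point $x\in X(\C)$ is
$$
\calR(\Phi,V,x)=\{n\in\N:\Phi^n(x)\in V\},\qquad \N=\{0,1,2,\ldots\}.
$$
The dynamical Mordell--Lang conjecture of Ghioca and Tucker~\cite{GT09} predicts that this set is a finite union of single numbers and infinite arithmetic progressions. Bell~\cite{Be06} proved this for automorphisms of affine varieties, and Bell, Ghioca and Tucker~\cite{BGT10} for all \'etale maps.

For linear maps one recovers the Skolem--Mahler--Lech theorem. In that case Schmidt~\cite{Sc99,Sc00} proved much more; see~\cite{AV11} for an improved value of his constant.

\begin{theorem}[Schmidt]
\label{thschmidt}
For every $t$ there is a number $S(t)$ such that the zero set of a linear recurrence $\Z\to\C$ of order at most $t$ is a union of at most $S(t)$ single numbers and residue classes.
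\end{theorem}

The classical Mordell--Lang theorem has uniform versions too, both for tori~\cite{ESS02} and for abelian varieties~\cite{GGK}. Consequently, for linear maps, and for translations of tori and of abelian varieties, the number of pieces of a return set is bounded independently of the starting point. This leads to the uniform dynamical Mordell--Lang problem.

\begin{question}
\label{quni}
Let $X$, $\Phi$ and $V$ be fixed.
\begin{enumerate}
\item[(S)] Is there a number $B$ such that, for every $x\in X(\C)$, the set $\calR(\Phi,V,x)$ is a union of at most $B$ single numbers and arithmetic progressions?
\item[(W)] Is there at least a number $B$ such that every finite return set $\calR(\Phi,V,x)$ has at most $B$ elements?
\end{enumerate}
\end{question}

We know of no printed formulation in exactly these terms, and of no earlier answer. Bell, Ghioca and Satriano~\cite{BGS21} obtained uniformity of a different kind for \'etale maps: they fix the orbit, and let $V$ run through the fibres of a morphism.

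We show that even the weak form~(W) has a negative answer. Put
$$
m_1=1,\qquad m_{j+1}=m_j+2^{m_j},
$$
so that the sequence $(m_j)$ begins with $1,3,11,2059$.

\begin{theorem}
\label{thexample}
Let $\Phi(x,y)=(x^2,y^6)$, and let $V$ be the line $x+y=0$. If $r\ge1$ and $\zeta$ is a root of unity of order $2^{m_r+3}$, then
$$
\calR\bigl(\Phi,V,(-\zeta,\zeta)\bigr)=\{m_r-m_j:1\le j\le r\}.
$$
In particular, this set has exactly $r$ elements.
\end{theorem}

This map is \'etale on $\Gm^2$, so uniformity fails in a case where the conjecture itself is known.

Our main result determines all the monomial maps for which this happens, and the size of the failure. An integer $N\times N$ matrix $A$ with $\det A\ne0$ defines a \textit{monomial map} $\Phi_A:\Gm^N\to\Gm^N$ by the rule
$$
\Phi_A(x)^v=x^{Av}\qquad(v\in\Z^N),
$$
where $x^v=x_1^{v_1}\cdots x_N^{v_N}$. Let $P\in\Z[X]$ be monic, with $P(0)\ne0$. We call $P$ \textit{resonant} at a prime $p$ if its roots in $\overline\Q_p$ include either
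\begin{itemize}
\item a multiple root $\lambda$ with $|\lambda|_p<1$, or
\item two roots $\lambda,\lambda'$ such that $|\lambda|_p=|\lambda'|_p<1$ and $\lambda/\lambda'$ is not a root of unity.
\end{itemize}
We call an element $n$ of a set $\calR\subset\N$ \textit{isolated} if there is no $b\ge1$ with $n+b\N\subset\calR$. All elements of a finite set are isolated. Finally, $\log^*D$ is the number of times $\log_2$ must be applied to $D$ to reach a number not exceeding~$1$.

\begin{theorem}
\label{thmain}
Let $\Phi_A$ be a monomial map, and let $M$ be the minimal polynomial of~$A$.
\begin{itemize}
\item[(i)] Assume that $M$ is resonant at no prime. Then for every $V$ there is a number $B$ such that $\calR(\Phi_A,V,x)$ has at most $B$ isolated elements for all $x\in\Gm^N(\C)$.
\item[(ii)] Assume that $M$ is resonant at some prime. Then there are a hypersurface $V$, defined over $\Q$, and a number $B$ with the following property. For every $D\ge1$, some torsion point of degree at most $D$ has a finite return set with at least $\log^*D-B$ elements.
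\item[(iii)] In both cases, for every $V$ there is a number $B$ such that $\calR(\Phi_A,V,x)$ has at most $B(1+\log^*D)$ isolated elements whenever $x$ is algebraic of degree at most~$D$.
\end{itemize}
\end{theorem}

Thus (W) holds for $\Phi_A$ and all $V$ if and only if $M$ is nowhere resonant. When it fails, the true order of growth is $\log^*D$. For instance, for $d,e\ge2$, the map $(x^d,y^e)$ violates~(W) exactly when $d\ne e$ and some prime has the same positive exponent in $d$ and in~$e$.

The map of Theorem~\ref{thexample} has different degrees in its two coordinates. This is not essential: there are polarized examples as well.

\begin{theorem}
\label{thpol}
Let $X=\PP^1\times\PP^1$, or $X=\PP^N$ with $N\ge3$. There exist an endomorphism $\Phi$ of $X$ and an irreducible curve $V\subset X$, both defined over $\Q(i)$, with arbitrarily large finite return sets. In the first case $\Phi$ is a pair of rational functions of degree $10$, and in the second it is given by forms of degree~$10$.
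\end{theorem}

The starting points in all these examples are preperiodic. On a torus, some such degeneracy is necessary.

\begin{theorem}
\label{thdense}
Let $V\subset\Gm^N$ lie in the zero set of a non-zero Laurent polynomial with $T$ terms. If the orbit of $x$ under $\Phi_A$ is Zariski dense, then $\#\calR(\Phi_A,V,x)$ is bounded in terms of $N$ and $T$ alone.
\end{theorem}

Passing from an orbit in an algebraic group to linear recurrences, by means of a Mordell--Lang theorem, is a standard step; see, for instance,~\cite{GTZi}. Tower-like gaps between return times occur in the gap principle of Benedetto, Ghioca, Kurlberg and Tucker~\cite{BGKT10}, whose idea we use in Lemma~\ref{ltower}. The same paper contains a $p$-adic analytic counterexample to the conjecture, with a very sparse return set; see also Yang~\cite{Ya26}. Our examples realize arbitrarily long finite towers, read backwards in time, with one algebraic map. Pairs of complex multiplications of equal norm, which appear in the proof of Theorem~\ref{thpol}, were used by Ghioca, Tucker and Zhang~\cite{GTZh} for the dynamical Manin--Mumford problem.

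\paragraph{Plan of the article}
Section~\ref{sexample} contains the elementary proof of Theorem~\ref{thexample}. Sections~\ref{spadic} and~\ref{sinter} set up the $p$-adic tools. With them we study linear recurrences modulo a high power of $p$: upper bounds are obtained in Section~\ref{supper}, and lower bounds in Section~\ref{slower}. Theorems~\ref{thmain}--\ref{thdense} are deduced in Section~\ref{sproofs}. Section~\ref{sconj} states what remains open.

\paragraph{Conventions}
A polynomial $P=\sum a_jX^j$ \textit{annihilates} a sequence $w$ with values in an abelian group if $\sum a_jw(n+j)=0$ for all $n$. We write $\calZ(w)=\{n\in\N:w(n)=0\}$. The valuation $\nu_p$ on $\overline\Q_p$ satisfies $\nu_p(p)=1$. In Sections~\ref{sinter}--\ref{slower}, the letter $C$ denotes positive constants that depend only on $P$ and $p$ and may change from line to line.

\section{Proof of Theorem~\ref{thexample}}
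\label{sexample}

The point $(-\zeta,\zeta)$ lies on $V$, which accounts for $j=r$. For $n\ge1$ its $n$-th iterate is $(\zeta^{2^n},\zeta^{6^n})$. This lies on $V$ if and only if $\zeta^{6^n-2^n}=-1$, that is,
\begin{equation}
\label{eval}
\nu_2(6^n-2^n)=m_r+2.
\end{equation}
The familiar formula for $\nu_2(3^n-1)$ gives
$$
\nu_2(6^n-2^n)=
\begin{cases}
n+1,&\text{if $n$ is odd};\\
n+\nu_2(n)+2,&\text{if $n$ is even}.
\end{cases}
$$
Since $m_r$ is odd, \eqref{eval} has no odd solution. Its even solutions are the numbers $n=m_r-m$ with
\begin{equation}
\label{em}
1\le m<m_r,\qquad \nu_2(m_r-m)=m.
\end{equation}
For $j<r$ we have $m_r-m_j=2^{m_j}+\cdots+2^{m_{r-1}}$, so $m=m_j$ satisfies~\eqref{em}. Suppose that a solution satisfies $m_j<m<m_{j+1}$ for some $j<r$. Then $2^m$ divides both $m_r-m$ and $m_r-m_{j+1}$, and hence also $m_{j+1}-m$. This is impossible, because $0<m_{j+1}-m<2^{m_j}$. \qed

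\begin{remark}
\label{rstrong}
By Theorem~\ref{thmain}(i), monomial automorphisms satisfy~(W). They need not satisfy~(S). Take $\Phi(x,y,z)=(x,xy,yz)$ and $V=\{z=1\}$. Let the order $q$ of $\zeta$ be a product of $r$ distinct odd primes. Then
$$
\Phi^n(\zeta,1,1)=\bigl(\zeta,\zeta^n,\zeta^{n(n-1)/2}\bigr),
$$
so the return set consists of the $2^r$ classes modulo $q$ on which $q\mid n(n-1)$. It misses the class of $2$ modulo each prime divisor of $q$. Hence every infinite progression in it has difference divisible by $q$, and $2^r$ progressions are needed.
\end{remark}

\section{Small values of $p$-adic analytic functions}
\label{spadic}

By an \textit{analytic function} we mean a series $F(z)=\sum c_jz^j$ with $c_j\in\Q_p$ and $c_j\to0$. We put $\nu_p(F)=\min_j\nu_p(c_j)$. Then $\nu_p(F(z))\ge\nu_p(F)$ for $z\in\Z_p$, and $\nu_p(F)$ is unchanged when $z$ is shifted by an integer. We refer to~\cite{Go20} for the basic theory.

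\begin{lemma}
\label{lweier}
Let $\calF$ be a finite-dimensional $\Q_p$-space of analytic functions. There is an integer $\mu\ge1$ such that for every non-zero $F\in\calF$ one can find $e\le\mu$ and $z_1,\ldots,z_e\in\overline\Q_p$ with
$$
\nu_p(F(z))=\nu_p(F)+\sum_{i=1}^e\nu_p(z-z_i)\qquad(z\in\Z_p).
$$
\end{lemma}

\begin{proof}
By the Weierstrass preparation theorem, the formula holds with $e$ the largest index such that $\nu_p(c_e)=\nu_p(F)$. This index is invariant under scaling. It is also locally constant on the compact set $\{F\in\calF:\nu_p(F)=0\}$. Hence it is bounded.
\end{proof}

\begin{lemma}
\label{ltower}
Let $\calF$ and $\mu$ be as above, let $F\in\calF$ be non-zero, and let $a$ be a real number. The integers $n\ne a$ such that
\begin{equation}
\label{esmall}
\nu_p(F(n))\ge\nu_p(F)+|n-a|
\end{equation}
can be divided into at most $2\mu$ chains. Each chain lies on one side of $a$, and the distances $d_1<d_2<\cdots$ from $a$ to its elements satisfy
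\begin{equation}
\label{egap}
d_{j+1}\ge d_j+p^{d_j/\mu}.
\end{equation}
In particular, \eqref{esmall} has $O_\mu(1+\log^*H)$ solutions with $|n-a|\le H$.
\end{lemma}

\begin{proof}
If $n\ne a$ satisfies~\eqref{esmall}, then $\nu_p(n-z_i)\ge|n-a|/\mu$ for some $i$. Sort the solutions by this $i$ and by the sign of $n-a$. Within one chain, $d_{j+1}-d_j$ is a positive integer of valuation at least $d_j/\mu$. This gives~\eqref{egap}. It follows that $d_j\ge j-1$, and then that $d_{j+2}\ge2^{d_j}$ for all $j$ beyond a bound depending on $\mu$. The last assertion follows.
\end{proof}

\section{$p$-adic interpolation of linear recurrences}
\label{sinter}

In this section and the next two, $p$ is a prime and $P\in\Z[X]$ is monic of degree $t$, with $P(0)\ne0$. The case that matters is $p\mid P(0)$.

\subsection{Normalization}
\label{ssnorm}

We call $P$ \textit{normalized} if each of its roots has the form
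\begin{equation}
\label{enorm}
p^s\eta,\qquad s\in\N,\quad\nu_p(\eta-1)\ge2.
\end{equation}
The only root of unity $\eta$ with $\nu_p(\eta-1)\ge2$ is $1$. Therefore no quotient of two distinct roots of a normalized polynomial is a root of unity. This has two consequences for a normalized $P$.
\begin{itemize}
\item[(a)] A non-zero complex sequence annihilated by $P$ cannot vanish on a whole residue class. By Theorem~\ref{thschmidt}, it has at most $S(t)$ zeros.
\item[(b)] $P$ is resonant at $p$ if and only if, for some $s\ge1$, it has at least two roots of valuation $s$, counted with multiplicity.
\end{itemize}

For an arbitrary $P$, choose $L\ge1$ such that $\lambda^L$ has the form~\eqref{enorm} for every root $\lambda$. Let $Q$ be the minimal polynomial of $X^L$ in the algebra $\Q[X]/(P)$. It is monic with integer coefficients, and $P(X)$ divides $Q(X^L)$. Its roots are the numbers $\lambda^L$. The multiplicity of such a root is the largest multiplicity of a root of $P$ having this $L$-th power. Hence $Q$ is normalized, and it is resonant at $p$ if and only if $P$ is. If $P$ annihilates $w$, then $Q$ annihilates each subsequence $n\mapsto w(\ell+Ln)$.

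\subsection{Decomposition by valuation}

Assume that $P$ is normalized. Collecting the roots of equal valuation gives a factorization $P=\prod_sP_s$ into coprime polynomials over $\Q_p$. Accordingly, the space of sequences $\Z\to\Q_p$ annihilated by $P$ is the direct sum of the spaces annihilated by the $P_s$.

A sequence annihilated by $P_s$ has the form $p^{sn}F(n)$, where
$$
F(z)=\sum_\eta R_\eta(z)\exp(z\log\eta)
$$
with polynomials $R_\eta$, and $p^s\eta$ runs over the roots of $P_s$. By~\eqref{enorm}, the Taylor coefficients of $F$ tend to $0$. They lie in $\Q_p$, because $F(\Z)\subset\Q_p$. Thus every sequence $u:\Z\to\Q_p$ annihilated by $P$ can be written as
\begin{equation}
\label{edec}
u(n)=\sum_sp^{sn}F_s(n),
\end{equation}
where the analytic functions $F_s$ depend linearly on $u$. They lie in a finite-dimensional space $\calF$ that depends only on $P$ and $p$.

We will use the estimate
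\begin{equation}
\label{enorms}
sn+\nu_p(F_s)\ge\min_{0\le j<t}\nu_p(u(n+j))-C\qquad(n\in\Z).
\end{equation}
For $n=0$ it says that the linear map $(u(0),\ldots,u(t-1))\mapsto F_s$ is bounded. The general case follows by applying this to the shift of $u$ by $n$, whose components are the functions $p^{sn}F_s(z+n)$.

\section{Counting isolated zeros modulo a prime power}
\label{supper}

\begin{proposition}
\label{pupper}
Let $\kappa\ge1$, and let $w:\N\to\Z/p^\kappa\Z$ be annihilated by $P$. Then $\calZ(w)$ has at most $C(1+\log^*\kappa)$ isolated elements. If $P$ is not resonant at $p$, then it has at most $C$ isolated elements.
\end{proposition}

The rest of this section is the proof. An isolated zero of $w$ remains isolated in the subsequence $w(\ell+Ln)$ that contains it. By Subsection~\ref{ssnorm}, we may therefore assume that $P$ is normalized.

\subsection{The range of the isolated zeros}

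Identify $\Z/p^\kappa\Z$ with $p^{-\kappa}\Z_p/\Z_p$. Lift $w(0),\ldots,w(t-1)$ to $p^{-\kappa}\Z_p$, and extend these values to a sequence $u:\Z\to\Q_p$ annihilated by $P$. For $n\in\N$ we have $w(n)=0$ if and only if $\nu_p(u(n))\ge0$.

Write $u$ as in~\eqref{edec}, and discard the indices $s$ with $F_s=0$. For the remaining ones, consider the affine functions of a real variable
$$
\ell_s(n)=sn+\nu_p(F_s).
$$
The values of an analytic function at the integers are periodic modulo $\Z_p$. So if no index $s\ge1$ remains, then $w$ is periodic and has no isolated zero.

Otherwise, let $k$ be the real number with $\min_{s\ge1}\ell_s(k)=0$. By~\eqref{enorms} we have $k\le\kappa+C$. For $n\ge k$, all terms of~\eqref{edec} with $s\ge1$ lie in $\Z_p$. Hence $w$ is periodic in this range, and every isolated zero lies in $[0,k)$. We will bound the number of all zeros in this interval. Note that
\begin{equation}
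\label{ebelow}
\min_s\ell_s(n)\le n-k\qquad(n\le k),
\end{equation}
because one of the functions $\ell_s$ has slope at least $1$ and vanishes at $k$.

\subsection{The general bound}

Divide $[0,k)$ into at most $t$ intervals $[a,b)$, on each of which one function $\ell_s$ is minimal. Fix such an interval and the corresponding $s$.

For $s'\ne s$, the difference $\ell_{s'}-\ell_s$ is non-negative on $[a,b]$ and has a non-zero integer slope. Its value at $n\in[a,b)$ is therefore at least $n-a$ if $s'>s$, and at least $b-n$ if $s'<s$. By~\eqref{ebelow} we also have $-\ell_s(n)\ge b-n$. If $w(n)=0$, then~\eqref{edec} gives
\begin{equation}
\label{eultra}
sn+\nu_p(F_s(n))\ge\min\Bigl\{0,\ \min_{s'\ne s}\ell_{s'}(n)\Bigr\}.
\end{equation}
Subtracting $sn$, we obtain
\begin{equation}
\label{edelta}
\nu_p(F_s(n))\ge\nu_p(F_s)+\min\{n-a,\,b-n\}.
\end{equation}
Now apply Lemma~\ref{ltower} at $a$ and at $b$. Since $b-a\le\kappa+C$, the interval contains at most $C(1+\log^*\kappa)$ zeros. This proves the first assertion.

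\subsection{The non-resonant case}

Assume that $P$ is not resonant at $p$, and keep $[a,b)$ and $s$ as above. If $s\ge1$, then $P_s$ is linear by~(b). Hence $F_s(z)$ is a constant multiple of $\exp(z\log\eta)$, and $\nu_p(F_s(n))=\nu_p(F_s)$ for all $n$. By~\eqref{edelta}, the only possible zero in $[a,b)$ is~$a$.

Let now $s=0$. All other indices are larger than $s$. Moreover, $\ell_0$ is constant, so~\eqref{ebelow} gives $-\ell_0(n)=-\ell_0(a)\ge k-a>n-a$. Thus~\eqref{eultra} shows that every zero $n\in[a,b)$ satisfies
$$
\nu_p(F_0(n))\ge\nu_p(F_0)+n-a.
$$
It suffices to bound the number of zeros in one chain of Lemma~\ref{ltower}. Let these be $n_1<\cdots<n_r$, and put $d_j=n_j-a$. These distances satisfy~\eqref{egap}. We may assume that $r\ge S(t)+3$; in particular, $d_{r-1}\ge1$.

Reducing $X^m$ modulo $P$ gives
$$
u(n_1+m)=\sum_{j=0}^{t-1}c_{m,j}\,u(n_1+j)\qquad(m\in\N),
$$
with integers $c_{m,j}$ of absolute value at most $C^m$. Consider the rows $(c_{m,j})_j$ with $m=n_i-n_1$ and $1\le i\le r-1$. They have rank $t$: otherwise some non-zero rational sequence annihilated by $P$ would vanish at $n_1,\ldots,n_{r-1}$, contrary to~(a).

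Let $\Delta$ be a non-zero $t\times t$ minor. It is an integer with $\log|\Delta|\le Cd_{r-1}$, so $\nu_p(\Delta)\le Cd_{r-1}$. Since all the $u(n_i)$ lie in $\Z_p$, Cramer's rule yields
$$
\nu_p(u(n_1+j))\ge-Cd_{r-1}\qquad(0\le j<t).
$$
Together with~\eqref{enorms} and~\eqref{ebelow}, this gives $k-n_1\le Cd_{r-1}$. Therefore
$$
p^{d_{r-1}/\mu}\le d_r<(k-n_1)+d_1\le Cd_{r-1}.
$$
This bounds $d_{r-1}$. Since $d_{r-1}\ge r-2$, it also bounds $r$. \qed

\section{Recurrences that repeat a value before vanishing}
\label{slower}

\begin{proposition}
\label{plower}
Assume that $P$ is resonant at $p$. For every $r\ge1$ there is a sequence $w:\N\to\Q_p/\Z_p$, annihilated by $P$, such that
\begin{enumerate}
\item $w(n)=1/p$ for at least $r$ values of $n$;
\item $w(n)=0$ for all large $n$;
\item $p^\kappa w=0$ for some $\kappa$ with $\log^*(p^\kappa)\le r+C$.
\end{enumerate}
\end{proposition}

\begin{proof}
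Let $\lambda$ be a root as in the definition of resonance. Let $P_*\in\Q_p[X]$ be the factor of $P$ formed by all its roots of absolute value $|\lambda|_p$, with their multiplicities. Take $L$ as in Subsection~\ref{ssnorm}, and put $s=L\nu_p(\lambda)\ge1$.

The sequences $\Z\to\Q_p$ annihilated by $P_*$ are the sequences $n\mapsto\varphi(X^n)$, where $\varphi$ is a linear form on $\Q_p[X]/(P_*)$. By resonance, the subalgebra generated by $X^L$ has dimension at least $2$. Hence there are two such sequences $u_1,u_2$ whose restrictions to $L\Z$ are linearly independent. By Section~\ref{sinter},
$$
u_i(-Lm)=p^{-sm}G_i(m)\qquad(m\in\Z),
$$
where $G_1$ and $G_2$ are linearly independent analytic functions.

The functions $G_2$ and $G_1'G_2-G_1G_2'$ are not identically zero, so they have finitely many zeros in $\Z_p$. Apply Hensel's lemma to $\rho=G_1/G_2$ near a point where neither vanishes. We find a disk $\calD\subset\Z_p$ that $\rho$ maps bijectively onto a disk $\calD'\subset\Q_p$, and integers $g,h$ such that
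\begin{equation}
\label{esim}
\nu_p(G_2(z))=g,\qquad \nu_p(\rho(z)-\rho(z'))=\nu_p(z-z')+h\qquad(z,z'\in\calD).
\end{equation}

For a positive integer $m\in\calD$, let $\calB(m)$ be the set of $\tau\in\Q_p$ such that $(u_1-\tau u_2)(-Lm)\in1/p+\Z_p$. Explicitly,
$$
\calB(m)=\rho(m)-\frac{p^{sm}}{G_2(m)}\Bigl(\frac1p+\Z_p\Bigr).
$$
This is a coset of $p^{sm-g}\Z_p$, and it lies in $\rho(m)+p^{sm-g-1}\Z_p$.

We construct positive integers $k_1<k_2<\cdots$ in $\calD$ such that
$$
\calD'\supset\calB(k_1)\supset\calB(k_2)\supset\cdots.
$$
Any sufficiently large integer in $\calD$ can serve as $k_1$. Suppose that $k_j$ has been chosen. By~\eqref{esim}, the points $z\in\calD$ with $\rho(z)\in\calB(k_j)$ form a residue class modulo $p^{sk_j-g-h}$. Let $k_{j+1}$ be the least integer of this class that exceeds $k_j$. Since $sk_{j+1}-1\ge sk_j$, we have $\calB(k_{j+1})\subset\calB(k_j)$. Also $k_{j+1}\le2^{Ck_j}$.

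Choose $\tau\in\calB(k_r)$ and set
$$
w(n)=(u_1-\tau u_2)(n-Lk_r)\bmod\Z_p.
$$
Then $w(n)=1/p$ for $n=L(k_r-k_j)$ with $1\le j\le r$. All roots of $P_*$ have absolute value less than $1$, so $w(n)=0$ for large $n$.

It remains to bound $\kappa$. The number $\tau$ lies in the fixed disk $\calD'$. A backward step of the recurrence lowers the least valuation of $t$ consecutive terms by at most $\nu_p(P(0))$, and a forward step does not lower it. We may therefore take $\kappa\le Ck_r$. For a sufficiently large constant $K$, the inequality $k_{j+1}\le2^{Ck_j}$ implies $Kk_{j+1}\le2^{Kk_j}$. Hence $\log^*k_r\le r+C$, and the third property follows.
\end{proof}

\section{The proofs of Theorems \ref{thmain}, \ref{thpol} and \ref{thdense}}
\label{sproofs}

We use the following theorem of Evertse, Schlickewei and Schmidt~\cite[Theorem~1.1]{ESS02}. Let $a_1,\ldots,a_m\in\C^\times$, and let $G\subset(\C^\times)^m$ be a subgroup of finite rank $r$. Then the equation $a_1y_1+\cdots+a_my_m=1$ has at most $\exp\bigl((6m)^{3m}(r+1)\bigr)$ solutions in $G$ for which no non-empty subsum of the left-hand side vanishes.

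\begin{lemma}
\label{lcosets}
Let $F$ be a non-zero Laurent polynomial in $N$ variables with $T$ terms, and let $\Gamma\subset\C^\times$ be a subgroup of rank at most $N$. The zeros of $F$ in $\Gamma^N$ form a union of sets whose number is bounded in terms of $N$ and $T$. Each of these sets is defined in $\Gamma^N$ by at least one and at most $T$ equations $y^v=\gamma$, with $v\in\Z^N\setminus\{0\}$ and $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
If $F(y)=0$, partition the terms of $F(y)$ into minimal vanishing subsums. Each has the form $\sum_{i=0}^ma_iy^{v_i}$ with $m\ge1$. Divide it by $-a_0y^{v_0}$. By the theorem just quoted, the tuple $(y^{v_i-v_0})_{1\le i\le m}$ takes boundedly many values. Prescribing the partition and all these tuples defines a set of the required form, and $F$ vanishes on the whole of this set.
\end{proof}

Given $x\in\Gm^N(\C)$, let $\Gamma$ be the group generated by its coordinates. The orbit of $x$ under $\Phi_A$ lies in $\Gamma^N$. For $v\in\Z^N$ and $\gamma\in\Gamma$, the sequence
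\begin{equation}
\label{ew}
w(n)=\gamma^{-1}\Phi_A^n(x)^v=\gamma^{-1}x^{A^nv}
\end{equation}
takes values in $\Gamma$. It is annihilated by $P(X)=(X-1)M(X)$, where $M$ is the minimal polynomial of $A$. Here $\calZ(w)$ is the set of $n$ for which $w(n)$ is the neutral element. Note that $P(0)\ne0$, that $\deg P\le N+1$, and that $P$ and $M$ are resonant at the same primes.

\begin{proof}[Proof of Theorem~\ref{thmain}, items (i) and (iii)]
Apply Lemma~\ref{lcosets} to a fixed finite system of equations for $V$. It shows that $\calR(\Phi_A,V,x)$ is built by unions and intersections from boundedly many sets $\calZ(w)$, with $w$ as in~\eqref{ew}. An isolated element of a finite union or intersection is isolated in one of the sets involved. So it suffices to treat one set $\calZ(w)$.

The torsion subgroup of $\Gamma$ is cyclic, say of order $q=\prod p^{\kappa_p}$. Hence
$$
\Gamma\cong\Z^r\times\prod_{p\mid q}\Z/p^{\kappa_p}\Z,
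$$
and $\calZ(w)$ is the intersection of the zero sets of the components of $w$.

The group $\Z^r$ embeds in $\C$. By Theorem~\ref{thschmidt}, the first component has at most $S(N+1)$ isolated zeros. If $p\nmid P(0)$, then the recurrence is invertible modulo $p^{\kappa_p}$, so the $p$-component is purely periodic and has no isolated zeros. To the finitely many primes dividing $P(0)$ we apply Proposition~\ref{pupper}.

If $M$ is nowhere resonant, the resulting bound does not depend on $x$, which proves~(i). In general it is $O(1+\log^*q)$. If $x$ has degree at most $D$, then $\phi(q)\le D$, where $\phi$ is Euler's function. Hence $q\le2D^2$, which proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}, item (ii)]
Let $M$ be resonant at $p$, and put $t=\deg M$. Since $M$ is the minimal polynomial of $A$, there is $v\in\Z^N$ such that $v,Av,\ldots,A^{t-1}v$ are linearly independent. Let $V$ be the hypersurface on which $x^v$ is a primitive $p$-th root of unity. It is defined over~$\Q$.

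Apply Proposition~\ref{plower} to $M$ and $r$. Identify $\Q_p/\Z_p$ with $\Z[1/p]/\Z$, and consider the system
$$
x^{A^jv}=e^{2\pi iw(j)}\qquad(0\le j<t).
$$
Its exponent matrix has a non-zero $t\times t$ minor $\Delta$, which does not depend on $r$. So the system has a solution $x$ whose order divides $\Delta p^\kappa$. The sequences $x^{A^nv}$ and $e^{2\pi iw(n)}$ are both annihilated by $M$ and have the same first $t$ terms. Hence they coincide.

By the first property of $w$, the return set of $x$ has at least $r$ elements. By the second, it is finite. By the third, the degree $D_r$ of $x$ satisfies $\log^*D_r<r+B$, with an integer $B$ independent of $r$. Given $D$, take $r=\log^*D-B$; then $D_r<D$. If this $r$ is not positive, the point $(1,\ldots,1)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpol}]
Let $E$ be the elliptic curve $y^2=x^3+x$, which has complex multiplication by $\Z[i]$. Let $\pi:E\to\PP^1$ be the $x$-coordinate, and put $\alpha=1+3i$. Multiplication by $\alpha$ and by $\overline\alpha$ descends through $\pi$ to two rational functions of degree $10$ over $\Q(i)$. Let $\Phi$ be their product map on $\PP^1\times\PP^1$.

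Let $V$ be the closure of the curve $x_1x_2=1$. The point $\theta=(0,0)$ of $E$ has order $2$, and $\pi(\theta-a)=1/\pi(a)$ for $a\in E$. Thus $(\pi(a),\pi(b))\in V$ whenever $a+b=\theta$.

The polynomial $P=X^2-2X+10$ has the roots $\alpha$ and $\overline\alpha$. Both have $2$-adic valuation $1/2$, and $\alpha/\overline\alpha=(-4+3i)/5$ is not a root of unity. So $P$ is resonant at $2$. Let $w$ be given by Proposition~\ref{plower}.

Halving $\theta$ repeatedly gives an embedding $\iota:\Q_2/\Z_2\to E[2^\infty]$ with $\iota(1/2)=\theta$. Multiplication by $\alpha-\overline\alpha$ is surjective on $E[2^\infty]$. Hence there are $a,b\in E[2^\infty]$ such that
$$
\alpha^na+\overline\alpha^nb=\iota(w(n))
$$
for $n=0,1$, and therefore for all $n\in\N$. The point $(\pi(a),\pi(b))$ has at least $r$ returns to $V$. Since $2$ divides $\alpha^2$ and $\overline\alpha^2$, its orbit ends at the fixed point $(\infty,\infty)$, which is not on $V$. Its return set is thus finite. This settles the case $X=\PP^1\times\PP^1$.

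We extend $\Phi$ to projective space as in Fakhruddin~\cite{Fa03}. Embed $\PP^1\times\PP^1$ in $\PP^3$ as the Segre quadric $\{W=0\}$. On this quadric $\Phi$ is given by forms $G_0,\ldots,G_3$ of degree $10$, which have no common zero there. We may replace $G_j$ by $G_j+WH_j$, with any forms $H_j$ of degree $8$.

Vanishing of all four new forms at a given point off the quadric imposes four independent affine conditions on $(H_0,\ldots,H_3)$. Since $\dim\PP^3=3$, a general choice of the $H_j$ over $\Q(i)$ leaves no common zero. We obtain an endomorphism of $\PP^3$ that extends $\Phi$. For $N>3$, append the coordinates $X_4^{10},\ldots,X_N^{10}$. The return sets constructed above are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdense}]
By Lemma~\ref{lcosets}, the return set is covered by sets $\calZ(w)$ whose number is bounded in terms of $N$ and $T$. Here $w$ is as in~\eqref{ew}, with $v\ne0$. Let $\overline w$ be the image of $w$ modulo the torsion subgroup of $\Gamma$, and let $q$ be the order of this subgroup.

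Suppose that $\overline w$ vanishes on a progression $n_0+b\N$. The corresponding points of the orbit lie on the hypersurface $H=\{y^{qv}=\gamma^q\}$. Then all but finitely many points of the orbit lie in $H\cup\Phi_A(H)\cup\cdots\cup\Phi_A^{b-1}(H)$, which has dimension less than $N$. This contradicts density. By Theorem~\ref{thschmidt}, we conclude that $\#\calZ(w)\le\#\calZ(\overline w)\le S(N+1)$.
\end{proof}

\section{Conjectures}
\label{sconj}

Our examples use points of unbounded degree whose orbits are not Zariski dense. They leave room for the following two restricted forms of~(W).

\begin{conjecture}
\label{conj}
Let $\Phi$ be an endomorphism of $X$, and let $V$ be a proper closed subvariety.
\begin{enumerate}
\item The size of $\calR(\Phi,V,x)$ is bounded as $x$ runs over the points with Zariski dense orbit.
\item If $X$, $\Phi$ and $V$ are defined over a number field, then the size of the finite return sets is bounded as $x$ runs over the points of bounded degree.
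\end{enumerate}
\end{conjecture}

For monomial maps both statements hold, by Theorems~\ref{thdense} and~\ref{thmain}(iii). We have no proof in general. Nor do we know whether~(W) can fail for an endomorphism of $\PP^2$. This is the only projective space left undecided by Theorem~\ref{thpol}: on $\PP^1$ a proper closed subset $V$ is finite, and an orbit that visits a point twice visits it infinitely often.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AV11}
F.~Amoroso and E.~Viada, \emph{On the zeros of linear recurrence sequences}, Acta Arith. \textbf{147} (2011), 387--396.

\bibitem{Be06}
J.~P.~Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J.~London Math. Soc. (2) \textbf{73} (2006), 367--379.

\bibitem{BGS21}
J.~P.~Bell, D.~Ghioca and M.~Satriano, \emph{Dynamical uniform bounds for fibers and a gap conjecture}, Int. Math. Res. Not. (2021), 7932--7946.

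\bibitem{BGT10}
J.~P.~Bell, D.~Ghioca and T.~J.~Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{BGKT10}
R.~L.~Benedetto, D.~Ghioca, P.~Kurlberg and T.~J.~Tucker, \emph{A gap principle for dynamics}, Compos. Math. \textbf{146} (2010), 1056--1072.

\bibitem{ESS02}
J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{Fa03}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J.~Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem{GGK}
Z.~Gao, T.~Ge and L.~K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem{GT09}
D.~Ghioca and T.~J.~Tucker, \emph{Periodic points, linearizing maps, and the dynamical Mordell--Lang problem}, J.~Number Theory \textbf{129} (2009), 1392--1403.

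\bibitem{GTZh}
D.~Ghioca, T.~J.~Tucker and S.~Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011), 5109--5122.

\bibitem{GTZi}
D.~Ghioca, T.~J.~Tucker and M.~E.~Zieve, \emph{The Mordell--Lang question for endomorphisms of semiabelian varieties}, J.~Th\'eor. Nombres Bordeaux \textbf{23} (2011), 645--666.

\bibitem{Go20}
F.~Q.~Gouv\^ea, \emph{$p$-adic numbers: an introduction}, 3rd ed., Springer, 2020.

\bibitem{Sc99}
W.~M.~Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. \textbf{182} (1999), 243--282.

\bibitem{Sc00}
W.~M.~Schmidt, \emph{Zeros of linear recurrence sequences}, Publ. Math. Debrecen \textbf{56} (2000), 609--630.

\bibitem{Ya26}
S.~Yang, \emph{Very sparse return sets in arithmetic dynamics}, arXiv:2609.32181.

\end{thebibliography}
}

\end{document}
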